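# Beyond the Star Model: Optimal Thermometers with Quantum Spin Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The precision of an equilibrium thermometer is set by its heat capacity $\mathcal C$. Among probes of $N$ spins with two-body interactions, the best known is the Star model, an Ising network whose first excited level holds about half of all states. It has been conjectured to be the best Ising network, and numerics have suggested that non-commuting interactions bring no gain. We construct an exactly solvable two-body Hamiltonian whose first excited band holds a fraction $9/16$ of all states. Its heat capacity exceeds that of the Star by $\tfrac12\ln2\,\ln\tfrac98\;N+O(1)$. We also prove that no Ising network exceeds the Star by more than $4^{-N+o(N)}$, so the gain is a quantum advantage over all of them. Finally, we prove that every two-body Hamiltonian misses the unconstrained optimum by an amount linear in $N$.

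## I. Introduction

A probe in equilibrium with a sample, measured $\nu$ times, gives unbiased temperature estimates with $\langle(\Delta T)^2\rangle/T^2\ge 1/(\nu\mathcal C)$. The largest heat capacity at a given dimension was found by Reeb and Wolf [1] and by Correa *et al.* [2]. For $N$ spins it is $\mathcal C^{\rm opt}\simeq (N\ln2)^2/4$, and its known realization uses $N$-body interactions [3].

Abiuso *et al.* [4] showed that two-body interactions suffice at leading order. Their Star model,

$$H_{\rm Star}=a\,\sigma^z_1+b\sum_{i=2}^N\sigma^z_i(1+\sigma^z_1),\tag{1}$$

can be tuned to have one ground state and a first excited level of degeneracy $2^{N-1}+N-1$. It therefore performs like an ideal probe with one spin fewer. They conjectured that the Star is the best Ising network and that this degeneracy is maximal. Their numerical optimization for $N\le9$ found no benefit from $\sigma^x$ and $\sigma^y$ terms.

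López González *et al.* [5] recently obtained larger heat capacities using interactions among three or more spins. For two-body interactions, the Star remains their candidate for the global optimum when $N\ge 6$. This leaves the following question.

> **Q:** *Must a two-body thermometer give up one whole spin?*

We show that the answer is yes for Ising networks and no for quantum networks. Let $\mathcal C_{\rm cl}(N)$ be the supremum of $\mathcal C$ over Ising Hamiltonians

$$H=\sum_i h_i\sigma_i^z+\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z ,\tag{2}$$

and let $\mathcal C_{\rm q}(N)$ be the supremum over all two-body Hamiltonians

$$H=\sum_i \vec h_i\cdot\vec\sigma_i+\sum_{i<j}\sum_{a,b\in\{x,y,z\}}J^{ab}_{ij}\sigma_i^a\sigma_j^b .\tag{3}$$

As for the Star in [4], the range and strength of the couplings are unrestricted. We prove that

$$\mathcal C_{\rm cl}=\tfrac14\ln^2\!\big(\tfrac12\, 2^N\big)+O(1),$$

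$$\tfrac14\ln^2\!\big(\tfrac9{16}\,2^N\big)-O(1)\;\le\;\mathcal C_{\rm q}\;\le\;\tfrac14\ln^2\!\big(\tfrac34\,2^N\big)+o(N).$$

Since the Star already attains the $N^2$ term of $\mathcal C^{\rm opt}$, a gain linear in $N$ is of the largest possible order.

Section II describes the spectra of near-optimal probes. Section III introduces the new model, and Sec. IV compares it with all other two-body models. Section V concludes. The longer proofs are in the Appendices.

## II. Equilibrium thermometry and near-optimal spectra

We measure energies in units of $k_BT$. Then $\mathcal C(H)$ is the variance of the energy in the Gibbs state, and it depends only on the spectrum.

### A. The unconstrained optimum

Consider one ground state and $d$ degenerate excited states. The optimal gap $x=x(d)>2$ and the resulting heat capacity $c(d)$ are given by

$$d=e^{x}\,\frac{x-2}{x+2},\qquad c(d)=\frac{x^2-4}{4}.\tag{4}$$

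We use these formulas for all real $d>0$. The function $c$ is increasing, with $c'(d)=(x^2-4)/(2xd)$ and $c(d)=\frac14\ln^2d+O(1)$ for large $d$. The bound of [1,2] is $\mathcal C^{\rm opt}=c(2^N-1)$.

### B. Properties of near-optimal spectra

The first property, proved in [4], says that extra levels above the first excited one do no harm.

**Lemma 1** (Ref. [4], App. B). *If $H$ has a unique ground state and a $d$-fold first excited level, then $\mathcal C(\lambda H)\ge c(d)$ for some $\lambda>0$.*

For upper bounds we need a converse. Label the $2^N$ levels as $0=E_0\le E_1\le\dots$ and let $Z=\sum_se^{-E_s}$. For $x=x(d)$, define

$$g(E)=e^{x-E}\,\frac{E^2-(x-2)(E+1)}{x+2}.\tag{5}$$

This function has its maximum $g(x)=1$ at the optimal gap. It measures how much a level at energy $E$ is worth, compared with a perfectly placed one.

**Lemma 2.** *Let $2^{N-1}\le d\le 2^N$ and $\mathcal C(H)\ge c(d)$. Then:*

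1. $\sum_{s\ge1}g(E_s)\ge d$.
2. $Z\le17$.
3. *For each $\epsilon>0$ there is $K\ge2$, depending only on $\epsilon$, such that $g(E)\le\epsilon$ whenever $|E-x|>K$. At least $d-\epsilon2^N$ levels satisfy $|E_s-x|\le K$.*

The proof is in App. A. A good probe thus needs a narrow band that holds a large fraction of all states, and very few low-lying states.

## III. A two-body thermometer beyond the Star

In the Star, the outer spins are free in the excited band and pinned in the ground state. The field acting on them must therefore vanish on the band. In an Ising network this field is an affine function of the other spins, and a nonzero affine function vanishes on at most half of the configurations.

In a quantum network the field is an operator, and only its projection onto the low-energy subspace has to vanish. We now exploit this freedom.

### A. Singlet-Star model

Spins 1, 2 and 3 form a core. Its eight states split into a spin-$\frac32$ quadruplet and two doublets, with projectors

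$$P=\tfrac14(1-\vec\sigma_1\!\cdot\!\vec\sigma_2),\qquad 
P'=\tfrac14+\tfrac1{12}\,\vec\sigma_1\!\cdot\!\vec\sigma_2-\tfrac16(\vec\sigma_1+\vec\sigma_2)\!\cdot\!\vec\sigma_3 .$$

In the doublet $P$ the pair $(1,2)$ is a singlet, and in the doublet $P'$ it is a triplet. The same decomposition underlies exchange-only qubits [6] and Heisenberg perturbation gadgets [7]. Up to a factor, $P'$ is the three-site octopus operator of [8].

The key ingredient is the one-body vector operator

$$\vec A=\vec\sigma_3-\tfrac12(\vec\sigma_1+\vec\sigma_2).$$

Its projection onto the quadruplet vanishes, while on the doublet $P$ it acts as $\vec\sigma_3$. Once $P'$ is pushed to high energy, a field coupled to $\vec A$ controls the doublet $P$ and leaves the quadruplet flat. The quadruplet already supplies half of all states, so any flat level created inside $P$ is a net gain.

Let $n_i=(1-\sigma_i^z)/2$ and $k=\sum_{i\ge5}n_i$. For $N\ge4$, we define the *Singlet-Star model* by

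$$H_{\rm SS}=\Lambda P'+\mu P+\vec A\cdot\vec B,\qquad 
\vec B=\big(\mu(1-n_4),\;0,\;(\mu+\Delta)n_4-\Delta k\big).\tag{6}$$

Here $\Delta>0$, $\mu\ge N\Delta$ and $\Lambda\ge4\mu$. Since $\vec B$ is affine in the $\sigma_i^z$ with $i\ge4$, this Hamiltonian has the form (3) up to a constant.

**Theorem 1.** *For every $N\ge4$,*

$$\mathcal C_{\rm q}(N)\ \ge\ \sup_{\Delta,\mu,\Lambda}\mathcal C(H_{\rm SS})\ \ge\ c(d_{\rm q}),\qquad d_{\rm q}=\tfrac9{16}\,2^N+N-4 .$$

*Proof.* The $n_i$ with $i\ge4$ are conserved. For each of their $2^{N-3}$ configurations, $\vec B$ is an ordinary vector of length $B\le2\mu$. Both $P$ and $P'$ are rotation invariant, so the core has the spectrum of $\Lambda P'+\mu P+BA^z$. This operator commutes with $P$ and with the core magnetization $M$.

*Triplet sector.* The two states with $M=\pm\frac32$ have energy $0$. For $M=\frac12$, the states $|T_0\!\uparrow\rangle$ and $|T_+\!\downarrow\rangle$ have $A^z=1$ and $A^z=-2$. The quadruplet and doublet states are, respectively,

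$$\sqrt{\tfrac23}\,|T_0\!\uparrow\rangle+\sqrt{\tfrac13}\,|T_+\!\downarrow\rangle,\qquad 
\sqrt{\tfrac13}\,|T_0\!\uparrow\rangle-\sqrt{\tfrac23}\,|T_+\!\downarrow\rangle .$$

In this basis the Hamiltonian is

$$\begin{pmatrix}0&\sqrt2B\\ \sqrt2B&\Lambda-B\end{pmatrix}.$$

The block $M=-\frac12$ follows from $B\to-B$. In each block, one eigenvalue is at least $\Lambda-B\ge\mu$. The other is nonpositive, with modulus at most $2B^2/(\Lambda-B)\le16\mu^2/\Lambda$.

*Singlet sector.* The two levels are $\mu\pm B$, and the upper one is at least $\mu$. The lower one is

$$\mu-B=\begin{cases}\mu-\sqrt{\mu^2+\Delta^2k^2}\in[-N^2\Delta^2/2\mu,\,0],& n_4=0,\\[2pt] (k-1)\Delta,& n_4=1.\end{cases}$$

Setting $\eta=\max\{16\mu^2/\Lambda,\;N^2\Delta^2/2\mu\}$, the full spectrum is as follows.

| Origin | Energy | Number of levels |
|---|---|---|
| singlet, $n_4=1$, $k=0$ | $-\Delta$ | $1$ |
| quadruplet | in $[-\eta,0]$ | $2^{N-1}$ |
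| singlet, $n_4=0$ | in $[-\eta,0]$ | $2^{N-4}$ |
| singlet, $n_4=1$, $k=1$ | $0$ | $N-4$ |
| singlet, $n_4=1$, each $k\ge2$ | $(k-1)\Delta$ | $\binom{N-4}{k}$ |
| all others | $\ge\mu$ | $\frac38\,2^N$ |

Now let $\mu\to\infty$ and $\Lambda/\mu^2\to\infty$ at fixed $\Delta$. Then $\eta\to0$, and the levels in the last row drop out of the Gibbs averages. The remaining spectrum is proportional to $\Delta$. It has a unique ground state and a first excited level of degeneracy $2^{N-1}+2^{N-4}+N-4=d_{\rm q}$. Lemma 1 completes the proof. ∎

### B. Strength of the interactions

Couplings polynomial in $N$ are enough. For any spectrum, with Gibbs weights $p_s$ and mean energy $\bar E$,

$$\frac{\partial\mathcal C}{\partial E_s}=p_s\,\varphi(E_s),\qquad \varphi(E)=\mathcal C+2(E-\bar E)-(E-\bar E)^2 .\tag{7}$$

Hence $\sum_s|\partial\mathcal C/\partial E_s|\le2\mathcal C+2\sqrt{\mathcal C}=O(N^2)$.

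Take $\Delta=x(d_{\rm q})$, $\mu=N^7$ and $\Lambda=N^{17}$, so that $\eta=O(N^{-3})$. Moving all band levels to exactly $0$ changes $\mathcal C$ by $O(1/N)$. After this move, the ground population obeys $1/p_0=1+d_{\rm q}e^{-\Delta}+O(N^24^{-N})$. The law of total variance gives $\mathcal C\ge\Delta^2p_0(1-p_0)$, and therefore

$$\mathcal C(H_{\rm SS})\ge c(d_{\rm q})-O(1/N).$$

We have not tried to optimize these exponents.

## IV. Comparison to all other two-body models

### A. Ising networks

**Theorem 2.** *Let $d_{\rm cl}=2^{N-1}+N-1$. As $N\to\infty$,*

$$c(d_{\rm cl})\ \le\ \max_{a,b}\,\mathcal C(H_{\rm Star})\ \le\ \mathcal C_{\rm cl}(N)\ \le\ c\big(d_{\rm cl}+2^{-N+o(N)}\big)=c(d_{\rm cl})+4^{-N+o(N)} .$$

The first inequality is from [4]. The upper bound is proved in App. B. It has two consequences.

**Corollary 1** (quantum advantage).

$$\mathcal C_{\rm q}(N)-\mathcal C_{\rm cl}(N)\ \ge\ \tfrac12\ln2\,\ln\tfrac98\;N-O(1).$$

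This follows from Theorems 1 and 2 and $c(d)=\frac14\ln^2d+O(1)$.

**Corollary 2** (degeneracy conjecture of [4], for large $N$). *For all sufficiently large $N$, an Ising Hamiltonian with a unique ground state has a first excited level of degeneracy at most $2^{N-1}+N-1$.*

Indeed, a larger degeneracy would give $\mathcal C_{\rm cl}\ge c(d_{\rm cl}+1)$ by Lemma 1.

Theorem 2 confirms the optimality conjecture of [4] up to an exponentially small error. Some error is unavoidable, because the literal conjecture is false: for $N\ge3$ the Star is never a stationary point of $\mathcal C$ among Ising Hamiltonians (App. C).

The Singlet-Star also wins at small sizes. The optimized Star parameters tabulated in [4] are $(a,b)=(4.482,1.173)$ for $N=7$ and $(9.041,1.520)$ for $N=9$. Direct substitution gives $\mathcal C\approx5.49$ and $8.74$. Theorem 1 gives $c(75)\approx5.60$ and $c(293)\approx9.03$. The optima found numerically in [4] over the class (3) were therefore not global at these sizes.

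### B. General quantum networks

**Theorem 3.** *For every $\epsilon>0$ and all sufficiently large $N$,*

$$\mathcal C_{\rm q}(N)\le c\big((\tfrac34+\epsilon)\,2^N\big).$$

The proof is in App. D. The table below summarizes the three theorems.

| Probe | Effective band fraction | $(\mathcal C^{\rm opt}-\mathcal C)/N$ as $N\to\infty$ |
|---|---|---|
| Star [4] | $1/2$ | $\frac12\ln^22\approx0.240$ |
| Best Ising network (Theorem 2) | $1/2$ | $\frac12\ln^22\approx0.240$ |
| Singlet-Star (Theorem 1) | $9/16$ | $\frac12\ln2\,\ln\frac{16}9\approx0.199$ |
| Any two-body network (Theorem 3) | $\le3/4$ | $\ge\frac12\ln2\,\ln\frac43\approx0.100$ |

These results also bear on the use of $\mathcal C$ as a witness of many-body interactions, proposed in [5]. Outperforming the Star does not certify such interactions. For large $N$, exceeding the bound of Theorem 3 does.

## V. Conclusions and outlook

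We have determined the best heat capacity of Ising networks up to an exponentially small error, and we have exceeded it with an explicit non-commuting two-body Hamiltonian. The new model closes about 17% of the gap between the Star and the unconstrained optimum. No two-body model can close more than about 58.5% of it.

Three points remain open. First, we have only located the optimal quantum band fraction between $9/16$ and $3/4$. Second, Theorems 2 and 3 are asymptotic and give no useful bounds at small $N$. Third, the Singlet-Star has long-range couplings, as the Star does, and it needs a steeper hierarchy of coupling strengths. It would be useful to know how much of the advantage survives with moderate or short-range couplings.

## Appendix A: Proof of Lemma 2

From Eq. (5), $g(0)=-d$, $g(x)=1$ and

$$g'(E)=e^{x-E}\,\frac{E(x-E)}{x+2}.$$

So $g$ increases on $[0,x]$ and decreases afterwards. For $E=x+u\ge0$ we have three estimates:

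$$g(E)\le-d\,e^{-E}\qquad\text{if }E\le x-2,\tag{A1}$$

$$g(x+u)=e^{-u}\Big(1+u+\frac{u^2}{x+2}\Big)\le(1+u)^2e^{-u}\qquad\text{if }u\ge0,\tag{A2}$$

$$1-g(x+u)\ge\tfrac1{22}\min(u^2,1).\tag{A3}$$

Estimate (A1) uses $E^2\le(x-2)E$. Estimate (A3) follows from $|g'(x+u)|\ge|u|/4e$ for $|u|\le1$, together with the monotonicity of $g$ on each side of $x$.

A variance is at most the second moment about any point. We choose the point $m=x/2-1$, for which

$$(E-m)^2-c(d)=E^2-(x-2)(E+1).$$

This gives

$$Z\,[\mathcal C-c(d)]\le\sum_se^{-E_s}\big[(E_s-m)^2-c(d)\big]=(x+2)e^{-x}\sum_{s\ge0}g(E_s).$$

Since $g(0)=-d$, part 1 follows.

Let $Z_{\rm low}$ be the contribution to $Z$ of the levels $s\ge1$ with $E_s\le x-2$. Part 1, (A1) and $g\le1$ give $d\le2^N-dZ_{\rm low}$, so $Z_{\rm low}\le1$. The levels above $x-2$ contribute at most $2^Ne^{2-x}\le2e^2$, because $e^x\ge d$. Thus $Z\le2+2e^2<17$, which is part 2.

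For part 3, choose $K\ge2$ such that $(1+u)^2e^{-u}\le\epsilon$ for $u\ge K$. By (A1) and (A2), $g\le\epsilon$ outside the window $|E-x|\le K$. The count of levels then follows from part 1 and $g\le1$. ∎

## Appendix B: Proof of Theorem 2

We write spin configurations as $s\in\{\pm1\}^N$, and $s^i$ denotes $s$ with spin $i$ flipped. In this Appendix, $\Pr$, $\mathbb E$ and the $L^2$ norm $\|\cdot\|$ refer to the *uniform* measure. "Quadratic" means of degree at most two. We use three known facts.

- **F1** (Harsha, Klivans and Meka [9, Theorem 8.2]; see also [10]). If $f$ is quadratic on $\{\pm1\}^m$, then $\sum_i\Pr[\operatorname{sgn}f(s)\ne\operatorname{sgn}f(s^i)]\le3m^{3/4}$.
- **F2.** Let $\ell=h+\sum_ja_js_j$. If three of the $|a_j|$ exceed $K$, then $\Pr(|\ell|\le K)\le3/8$ (Erdős [11]). If none exceeds $K$, then $\Pr(|\ell|\le K)=O\big(K/(\sum_ja_j^2)^{1/2}\big)$ (Berry–Esseen).
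- **F3.** If $f$ is quadratic, then $\mathbb Ef^4\le81\|f\|^4$ (Bonami's lemma [12]). By the Paley–Zygmund inequality, $\Pr(f^2\ge\|f\|^2/2)\ge1/324$.

Suppose that an Ising Hamiltonian satisfies $\mathcal C(H)\ge c(d)$ with $d_{\rm cl}\le d\le d_{\rm cl}+1$. We show that $d\le d_{\rm cl}+2^{-N+o(N)}$. This proves the theorem, because $c$ is increasing and $c'(d)=O(N2^{-N})$.

Fix $\epsilon=10^{-7}$ and the corresponding $K$ from Lemma 2. All implied constants below are absolute. Note that $x=N\ln2+O(1)$.

Let $E(s)=H(s)-\min H$. After flipping spins, the all-plus configuration $\mathbf 1$ is a ground state. The local fields $\ell_i(s)=h_i+\sum_{j\ne i}J_{ij}s_j$ satisfy

$$E(s^i)-E(s)=-2s_i\ell_i(s),\qquad \|\ell_i\|^2=h_i^2+\sum_{j\ne i}J_{ij}^2 .$$

By Lemma 2, the band $W=\{s:|E(s)-x|\le K\}$ has $\Pr(W)\ge\frac12-\epsilon$.

**Step 1: almost all local fields are small on the band.** Let $T$ be the set of spins $i$ with $\Pr[1_W(s)\neq1_W(s^i)]>\epsilon$. Fix the spins outside $T$, apply F1 at the two thresholds $x\pm K$, and average. This gives $\epsilon|T|\le6|T|^{3/4}$, so $|T|=O(1)$.

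If both $s$ and $s^i$ lie in $W$, then $|\ell_i(s)|\le K$. Hence

$$\Pr\big(s\in W,\ |\ell_i(s)|>K\big)\le\epsilon\qquad\text{for all }i\notin T.\tag{B1}$$

**Step 2: one of these fields has a large norm.** Let $L=\max_{i\notin T}\|\ell_i\|$. Fix the spins in $T$ so that $W$ has density at least $1/3$ in the resulting subcube. On this subcube,

$$E=\bar e+\sum_{i\notin T}h'_is_i+\sum_{i<j,\ i,j\notin T}J_{ij}s_is_j,\qquad h_i'=O(L).$$

The variance of $E$ there is $O(NL^2)$. Chebyshev's inequality then gives $\bar e\le x+K+O(\sqrt N L)$.

Let $z$ be the point of the subcube with all free spins equal to $+1$. Since $E(z)\ge0$,

$$\sum_{i\notin T}[E(z^i)-E(z)]=4[\bar e-E(z)]+2\sum_{i\notin T}h_i'\le O\big(N(1+L)\big).$$

The points $z$ and $\mathbf 1$ differ only on $T$, so $E(\mathbf 1^i)=E(z^i)-E(z)+O(L)$ for $i\notin T$. The average of $E(\mathbf 1^i)$ over $i\notin T$ is therefore $O(1+L)$.

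On the other hand, $\sum_ie^{-E(\mathbf 1^i)}\le Z\le17$. By Jensen's inequality, the same average is at least $\ln[(N-|T|)/17]$. Hence $L\to\infty$, uniformly in $H$.

**Step 3: the band is essentially a half-cube.** Let $\ell$ be a field attaining $L$. By (B1),

$$\Pr(|\ell|\le K)\ge\tfrac12-2\epsilon>\tfrac38 .$$

By F2, at most two spin coefficients of $\ell$ exceed $K$ in modulus. Write $\ell=\ell'(s_j,s_k)+r$, where $\ell'$ contains the constant term and the two largest coefficients. The second part of F2, applied at fixed $(s_j,s_k)$, gives $\|r\|=O(1)$. In particular $\|\ell'\|\to\infty$.

By Chebyshev's inequality there is a constant $K'$ with the following property: wherever $|\ell'|>K'$, the conditional probability of $|\ell|\le K$ is at most $\epsilon$. So $|\ell'|\le K'$ must hold for at least two of the four values of $(s_j,s_k)$. It cannot hold for three, because the identity

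$$\ell'(+,+)+\ell'(-,-)=\ell'(+,-)+\ell'(-,+)$$

would then bound $\|\ell'\|$. The two values define a half $A$ of the cube, on which one of $s_j$, $s_k$ or $s_js_k$ is constant. By (B1), $\Pr(W\setminus A)\le2\epsilon$.

The substitution $s_m\to s_ks_m$ for all $m\ne k$ permutes the cube and maps quadratic polynomials to quadratic polynomials. It thus preserves the class (2) and the spectrum. Using it if necessary, and relabelling and flipping spins, we may assume $A=\{s_1=-1\}$. With $t=(s_2,\dots,s_N)$,

$$E=x+q(t)\ \text{ on }A,\qquad E=x+q(t)+\alpha(t)\ \text{ on }A^c,$$

where $q$ is quadratic and $\alpha$ is affine. Let $\delta=\|q\|$ and $g_\pm=\max(\pm g,0)$.

Lemma 2 gives $\mathbb E\,g_+\ge\frac12$, and the set $A^c$ contributes at most $3\epsilon$ to this mean. Combining this with (A3) and F3,

$$c_1\min(\delta^2,2)\le\mathbb E[\,1-g_+\mid A\,]\le6\epsilon,\qquad c_1=\frac1{22\cdot648}.\tag{B2}$$

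With our choice of $\epsilon$, this implies $\delta\le1/10$.

**Step 4: the other half contains few useful levels.** The polynomial $q$ has at most $N^2$ coefficients, so $|q|\le N\delta<x$ everywhere. All ground states therefore lie in $A^c$. Choose one, and label each configuration of $A^c$ by the set $S\subseteq\{2,\dots,N\}$ of spins in which it differs from this ground state. Then, for some real numbers $b_i$,

$$E_S=\sum_{i\in S}b_i+q_S-q_\emptyset .\tag{B3}$$

By Cauchy–Schwarz, $\sum_i(q_{\{i\}}-q_\emptyset)^2\le8N\delta^2$. So $|q_{\{i\}}-q_\emptyset|\le\frac14\ln N$ for all but $O(N/\ln^2N)$ spins. Since $Z\le17$, we also have $E_{\{i\}}\ge\frac12\ln N$ for all but $17\sqrt N$ spins. Hence $b_i\ge\frac14\ln N$ on a set $G$ that misses only $o(N)$ spins.

From $E_{S\setminus G}\ge0$ we get $\sum_{i\in S\setminus G}b_i\ge-2N\delta$. Therefore

$$E_S\ge\tfrac14|S\cap G|\ln N-4N\delta .$$

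So $E_S\le2x$ forces $|S\cap G|=O(N/\ln N)$, which leaves only $2^{o(N)}$ sets $S$. By (A2), the sets with $E_S>2x$ contribute at most $2^N(1+x)^2e^{-x}=O(N^2)$ to $\sum_Sg_+(E_S)$. Altogether,

$$\sum_Sg_+(E_S)\le2^{o(N)}.\tag{B4}$$

**Step 5: exact count.** Insert (B2) and (B4) into part 1 of Lemma 2:

$$2^{N-1}\le d\le2^{N-1}(1-c_1\delta^2)+2^{o(N)}-\sum_{S\ne\emptyset}g_-(E_S).$$

This has two consequences. First, $\delta\le2^{-N/2+o(N)}$, so $|q|=o(1)$ everywhere. Second, $g_-(E_{\{i\}})\le2^{o(N)}$ for every $i$, so (A1) gives $E_{\{i\}}\ge x-o(N)$.

Equation (B3) now yields $E_S\ge|S|\,(x-o(N))$ for every $S$. By (A2),

$$\sum_{|S|\ge2}g(E_S)\le\sum_{m\ge2}N^m\,2^{-(m-1)(N-o(N))}=2^{-N+o(N)} .$$

The remaining excited states are the $2^{N-1}$ states of $A$ and the $N-1$ states with $|S|=1$. Each has $g\le1$. Part 1 of Lemma 2 therefore gives

$$d\le2^{N-1}+N-1+2^{-N+o(N)}.\qquad\blacksquare$$

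## Appendix C: The Star is not a stationary point

Let $N\ge3$ and $b\ne0$. By Eq. (7), stationarity within the class (2) means that

$$\sum_sp_s\,\varphi(E_s)\,Q(s)=0\qquad\text{for every quadratic }Q .$$

The energy is constant on the half $s_1=-1$. Choosing $Q=1-s_1$ shows that $\varphi$ vanishes at that energy.

On the half $s_1=+1$, the energy is an affine function $\alpha(t)$ of the other spins. So $Q=\varphi(\alpha(t))$ is quadratic, and this choice gives

$$\sum_{s:\,s_1=+1}p_s\,\varphi(E_s)^2=0 .$$

Thus $\varphi$ vanishes at all $N\ge3$ distinct energies of this half. That is impossible for a nonzero polynomial of degree two.

For $b=0$, the heat capacity is that of a single spin, and a field on any other spin increases it. In neither case is the Star a maximizer. ∎

## Appendix D: Proof of Theorem 3

We may assume $\epsilon\le1/4$. Write the traceless Hamiltonian (3) as $H=H_1+H_2$, separating one-body and two-body terms. Let $\psi$ be a ground state and $E_{\rm gs}\le0$ its energy. In this Appendix $\|\cdot\|$ is the operator norm.

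Suppose that $\mathcal C(H)\ge c(d)$ with $d=(\frac34+\epsilon)2^N$. Part 3 of Lemma 2, applied with $\epsilon/2$, gives a constant $K=K(\epsilon)\ge2$ such that

$$H-E_{\rm gs}-x=R+F,\qquad\|R\|\le K,\qquad\operatorname{rank}F<2^{N-2}.\tag{D1}$$

Here $R$ is the part with eigenvalues inside the window, and $F$ is the rest.

**The couplings are bounded.** Take states $u,v$ of spins $i,j$, with orthogonal states $u^\perp,v^\perp$. The partial matrix element $\langle u^\perp v^\perp|\cdot|uv\rangle$ maps (D1) to an identity between operators on the other $N-2$ spins.

On the left side, only terms acting on both $i$ and $j$ survive, so the result is a scalar $\kappa$ times the identity. On the right side, the image of $F$ has rank less than $2^{N-2}$, so it annihilates some vector. Hence $|\kappa|\le K$.

For any orthonormal vectors $\mathbf e_1,\mathbf e_2\in\mathbb R^3$, we can arrange $\langle u^\perp|\vec\sigma|u\rangle=\mathbf e_1+i\mathbf e_2$. Choosing $v$ in the same way for a pair $\mathbf f_1,\mathbf f_2$ gives

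$$\kappa=(\mathbf e_1+i\mathbf e_2)^TJ_{ij}(\mathbf f_1+i\mathbf f_2).$$

Averaging over the sign of $\mathbf f_2$ and taking the real part yields $|\mathbf e_1^TJ_{ij}\mathbf f_1|\le K$. Thus $|J_{ij}^{ab}|\le K$.

**The fields are bounded.** Time reversal is antiunitary and maps $H_1+H_2$ to $-H_1+H_2$. Subtracting the time-reversed version of (D1) gives

$$H_1=R'+F',\qquad\|R'\|\le K,\qquad\operatorname{rank}F'<2^{N-1}.$$

The same argument, now with the one-spin matrix element $\langle u^\perp|\cdot|u\rangle$, gives $|\vec h_i|\le K$. Hence $\|H_1\|\le KN$.

**The ground energy is $O(N)$.** These bounds imply $2^{-N}\operatorname{Tr}H^2\le5K^2N^2$. So at most a fifth of the eigenvalues lie below $-5KN$. More than three quarters of them are at most $E_{\rm gs}+x+K$. It follows that, for large $N$,

$$|E_{\rm gs}|\le x+K+5KN\le7KN .$$

**There are too many low-lying states.** Apply the depolarizing channel $\rho\mapsto(1-p)\rho+p\,\mathbb 1/2$ to every spin of $\psi$, and call the resulting state $\rho_p$. The channel multiplies $\langle H_1\rangle$ by $1-p$ and $\langle H_2\rangle$ by $(1-p)^2$. Therefore

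$$\operatorname{Tr}(\rho_pH)-E_{\rm gs}=(2p-p^2)|E_{\rm gs}|+p(1-p)\langle\psi|H_1|\psi\rangle\le15KpN .$$

King [13] proved that the minimum output entropy of a tensor product of unital qubit channels is the sum of the individual minima. Each minimum here is the binary entropy of $p/2$, so

$$S(\rho_p)\ge N\,\frac p2\ln\frac2p .$$

Choose $p=2e^{-32K}$. The Gibbs variational principle gives

$$\ln Z\ge S(\rho_p)-\big[\operatorname{Tr}(\rho_pH)-E_{\rm gs}\big]\ge16KpN-15KpN=KpN .$$

For large $N$, this contradicts the bound $Z\le17$ of Lemma 2. ∎
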